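# The Abrikosov bifurcation and the phase diagram: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Ginzburg–Landau functional on gauge-periodic states with one flux quantum per cell. Dutour determined its phase diagram and proved that, just below the upper critical field, the minimizer is the state that bifurcates from the normal state. We give a short proof of these results. After a rescaling, the functional is a small polynomial perturbation of a quartic in one variable plus a squared Hilbert norm. A single contraction then yields the branch, its energy and its stability. Two integral identities show that for large $k$ there are no other nontrivial critical points, and two completions of the square give the phase boundaries. The proof needs no elliptic regularity, no maximum principle and no Kazdan–Warner theory.

## 1. Introduction

In Ginzburg–Landau theory, the equilibrium of a superconductor minimizes a free energy that depends on a wave function and a magnetic potential. Abrikosov [Ab] restricted this problem to periodic configurations and found a mixed phase between the pure and normal ones. We work with the formulation of his model given in Dutour's thesis [Du1].

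Identify $x=(x_1,x_2)$ with $z=x_1+ix_2$. Let $\mathcal L=\mathbb Z\ell_1+\mathbb Z\ell_2$ be a lattice with $\ell_1>0$ and $\det(\ell_1,\ell_2)=1$. Integrals are taken over a cell, which has area $1$. We write $\|\cdot\|$ for the $L^2$ norm and $\langle\phi,\psi\rangle=\int\bar\phi\psi$. The space $\mathcal A$ consists of the *pairs* $(\phi,a)\in H^1_{loc}(\mathbb R^2,\mathbb C\times\mathbb R^2)$ such that

$$\phi(x+\ell_j)=e^{i\pi\det(\ell_j,x)}\phi(x),\qquad a\text{ is }\mathcal L\text{-periodic},\qquad \operatorname{div}a=0,\qquad \int a=0 .$$

Put $A_0=\pi(-x_2,x_1)$ and $\nabla_a=\nabla-i(A_0+a)$. For $\lambda,k>0$, the *reduced functional* is

$$F_{\lambda,k}(\phi,a)=\frac12\|\nabla_a\phi\|^2+\frac14\big\|\lambda-|\phi|^2\big\|^2+\frac{k^2}2\|\operatorname{curl}a\|^2 .$$

It is invariant under $\phi\mapsto e^{it}\phi$, $t\in\mathbb R$. Uniqueness and strict minimality are always meant modulo this action.

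A *state* is a triple $(h,\phi,a)$, where $h>0$ is the mean internal field. Its energy in an external field $H>0$ is

$$E(h,\phi,a)=\lambda^{-2}F_{\lambda,k}(\phi,a)+\tfrac12(h-H)^2,\qquad \lambda=\frac{2\pi k}{h}.$$

Let $\mathcal E_{k,H}$ be the infimum of $E$. The *normal* state $(H,0,0)$ has energy $1/4$. A state with $\phi\ne0$ is *mixed*. The *pure* state carries no flux and has energy $H^2/2$; it corresponds to the limit $h\to0$.

*Section 2 collects the elementary properties of the functional.* Let $\phi_0$ be the normalized ground state of $\nabla_0^*\nabla_0$, and put

$$I=\int|\phi_0|^4\ge1,\qquad c_k=I-\frac{I-1}{2k^2},\qquad \epsilon=\lambda-2\pi .$$

Note that $c_k\ge1$ when $k\ge1/\sqrt2$.

*Section 3 treats the bifurcation at fixed internal field.*

**Theorem 1.**

(a) *Let $k>0$. Near $(\lambda,\phi,a)=(2\pi,0,0)$, the nonzero critical points of $F_{\lambda,k}$ form a single analytic curve. If $c_k\neq0$, this curve contains exactly one pair $(\phi_+,a_+)$ for each small $\epsilon$ of the sign of $c_k$, and none for other small $\epsilon$. This **bifurcated pair** is a strict local minimum if $c_k>0$ and a saddle point if $c_k<0$. Its energy extends analytically across $\epsilon=0$, and*

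$$F_{\lambda,k}(\phi_+,a_+)=\frac{\lambda^2}4-\frac{\epsilon^2}{4c_k}+O(\epsilon^3).\tag{1.1}$$

*Moreover, there are $\gamma,k_0>0$, depending only on $\mathcal L$, with the following properties.*

(b) *Let $k\ge1/\sqrt2$. If $\epsilon\le0$, the only minimizer of $F_{\lambda,k}$ is $(0,0)$. If $0<\epsilon\le\gamma$, the only minimizer is $(\phi_+,a_+)$, and $(0,0)$ is a saddle point.*

(c) *If $k\ge k_0$ and $\epsilon\le\gamma$, the only critical points in $\mathcal A$ are $(0,0)$ and, when $\epsilon>0$, $(\phi_+,a_+)$.*

Since $\epsilon=2\pi(k-h)/h$, part (c) covers a range $h>k-\gamma'$ with $\gamma'>0$ independent of $k$.

*Section 4 treats the full problem.* Define $H_{c2}(k)=\max(k,1/\sqrt2)$ and

$$H_{c1}(k)=\inf_{(u,a)\in\mathcal A}\Big\{\frac{\|\nabla_au\|^2}{4\pi k}+\frac1{\sqrt2}\big\|1-|u|^2\big\|\,\Big\|1+\frac{\operatorname{curl}a}{2\pi}\Big\|\Big\}.\tag{1.2}$$

**Theorem 2** (phase diagram and Abrikosov bifurcation).

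(a) *$\mathcal E_{k,H}=1/4$ if and only if $H\ge H_{c2}(k)$. For $H>H_{c2}(k)$, the normal state is the only minimizer.*

(b) *$\mathcal E_{k,H}=H^2/2$ if and only if $H\le H_{c1}(k)$. For $H<H_{c1}(k)$, every state with $h>0$ has energy greater than $H^2/2$.*

(c) *$H_{c1}(k)=1/\sqrt2$ for $k\le1/\sqrt2$, and $1/(2k)\le H_{c1}(k)<1/\sqrt2$ for $k>1/\sqrt2$. The function $H_{c1}$ is continuous and nonincreasing, $kH_{c1}(k)$ is nondecreasing, and $H_{c1}(k)=O(k^{-1}\ln k)$ as $k\to\infty$.*

(d) *For $H_{c1}(k)<H<H_{c2}(k)$, the infimum is attained and every minimizer is mixed.*

(e) *Let $k>1/\sqrt2$ and $H=k-\delta$, with $\delta>0$ small enough. Then the minimizer is unique and has the form $(h,\phi_+,a_+)$. Both $h$ and $\mathcal E_{k,H}$ extend analytically across $\delta=0$, and*

$$h=H-\frac{\delta}{I(2k^2-1)}+O(\delta^2),\qquad \mathcal E_{k,H}=\frac14-\frac{\delta^2}{2I(2k^2-1)}+O(\delta^3).$$

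These two theorems contain the bifurcation theorem and the phase diagram of [Du1, Chapters 4 and 5]. No result of [Du1] is used in their proof. The diagram is as follows.

| | pure | mixed | normal |
|---|---|---|---|
| $k\le1/\sqrt2$ | $H\le1/\sqrt2$ | empty | $H\ge1/\sqrt2$ |
| $k>1/\sqrt2$ | $H\le H_{c1}(k)$ | $H_{c1}(k)<H<k$ | $H\ge k$ |

## 2. Study of the functional $F_{\lambda,k}$

For a pair $(\phi,a)$ we write

$$\rho=|\phi|^2,\qquad s=\int\rho,\qquad b=\operatorname{curl}a .$$

By Fourier series, $a\mapsto b$ is an isomorphism from the potentials allowed in $\mathcal A$ onto the space $L^2_0$ of real periodic $L^2$ functions of mean zero. The embedding $H^1\subset L^4$ on the torus and the diamagnetic inequality $|\nabla|\phi||\le|\nabla_a\phi|$ give

$$\|a\|_{L^4}\le C\|b\|,\qquad \|\rho\|=\|\phi\|_{L^4}^2\le C\big(\|\nabla_a\phi\|^2+s\big),\tag{2.1}$$

where $C$ depends only on $\mathcal L$.

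### 2.1. The Bochner–Kodaira–Nakano formula

Let $P_1,P_2$ be the components of $\nabla_a$, and put $D_a=P_1+iP_2$. Identifying $a$ with $a_1+ia_2$, we have $D_a=D_0-ia$ and $D_0=2\partial_{\bar z}+\pi z$.

The $P_j$ are antisymmetric and $[P_1,P_2]=-i(2\pi+b)$. Hence, for smooth pairs and then by density on all of $\mathcal A$,

$$\|\nabla_a\phi\|^2=\|D_a\phi\|^2+\int(2\pi+b)\rho .\tag{2.2}$$

Consequently

$$F_{\lambda,k}-\frac{\lambda^2}4=\frac12\|D_a\phi\|^2+\frac{k^2}2\|b\|^2+\frac12\int b\rho+\frac14\|\rho\|^2-\frac\epsilon2s .\tag{2.3}$$

### 2.2. The operator $D_0$

The equation $D_0\phi=0$ says that $\phi=e^{i\pi x_2z}\theta(z/\ell_1)$ with $\theta$ entire. With $\tau=\ell_2/\ell_1$, the periodicity conditions become

$$\theta(\zeta+1)=\theta(\zeta),\qquad\theta(\zeta+\tau)=e^{-i\pi\tau-2\pi i\zeta}\theta(\zeta).$$

The solutions are the multiples of Jacobi's function $\sum_{n\in\mathbb Z} e^{i\pi n^2\tau+2\pi in\zeta}$, which is even and has exactly one zero per cell, a simple one [Mu, Chapter I]. Thus $\ker D_0$ is a complex line. By (2.2), it is spanned by the ground state $\phi_0$.

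On $\phi_0^\perp$, the norm $\|D_0w\|$ is equivalent to the $H^1$ norm. Indeed, by (2.2) it suffices to show that $\|w\|\le C\|D_0w\|$. If this failed, Rellich's theorem would give a unit vector in $\ker D_0\cap\phi_0^\perp$.

We also record that

$$F_{\lambda,k}(t\phi_0,0)=\frac{\lambda^2}4-\frac\epsilon2t^2+\frac I4t^4 .\tag{2.4}$$

### 2.3. Minimizers and critical points

**Lemma 2.1.** *If $0<h_1\le h_2$, then $E$ attains its minimum on $[h_1,h_2]\times\mathcal A$. In particular, $F_{\lambda,k}$ attains its minimum on $\mathcal A$.*

*Proof.* Along a minimizing sequence, $\|b\|$, $\|\phi\|_{L^4}$ and $\|\nabla_a\phi\|$ are bounded. So $a$ is bounded in $H^1$, and so is $\phi$, because $\nabla_0\phi=\nabla_a\phi+ia\phi$. Along a subsequence, $h$ converges and $(\phi,a)$ converges weakly in $H^1$ and strongly in $L^4$. Then $\nabla_a\phi$, $\lambda-\rho$ and $b$ converge weakly in $L^2$ to their values at the limit. The $L^2$ norm is weakly lower semicontinuous. **QED**

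**Lemma 2.2.** *There is $C_0\ge1$, depending only on $\mathcal L$, such that every critical point of $F_{\lambda,k}$ with $\lambda\le4\pi$ satisfies*

$$\|D_a\phi\|^2+\int\rho(\rho+b)=\epsilon s,\qquad \|\rho\|\le C_0s,\qquad k^2\|b\|\le C_0s .\tag{2.5}$$

*In particular, $s=0$ implies $(\phi,a)=(0,0)$.*

*Proof.* Differentiate $F_{\lambda,k}(t\phi,a)$ and $F_{\lambda,k}(\phi,ta)$ at $t=1$:

$$\|\nabla_a\phi\|^2+\|\rho\|^2=\lambda s,\qquad k^2\|b\|^2=\operatorname{Re}\langle\nabla_a\phi,ia\phi\rangle .$$

By (2.2), the first identity is the equality in (2.5). It also gives $\|\nabla_a\phi\|^2\le4\pi s$, so $\|\rho\|\le Cs$ by (2.1). The second identity then gives

$$k^2\|b\|^2\le\|\nabla_a\phi\|\,\|\phi\|_{L^4}\|a\|_{L^4}\le Cs\|b\|.$$

**QED**

## 3. The Abrikosov bifurcation

Fix $k_*>0$ and let $k\ge k_*$. Write $\beta=1/k$ and $c=c_k=I-\beta^2(I-1)/2$. In this section, the constants $C,\eta,r_0,\sigma_0$ depend only on $\mathcal L$ and $k_*$.

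### 3.1. Reduction to a model functional

Let $Y$ be the real Hilbert space of the $y=(w,g)$ such that $(w,0)\in\mathcal A$, $\langle\phi_0,w\rangle=0$ and $g\in L^2_0$. Its norm is given by $\|y\|_Y^2=\|D_0w\|^2+\|g\|^2$.

Given $\sigma,\mu,\alpha\in\mathbb R$ and $y\in Y$, define $\psi$ and an admissible potential $v$ by

$$\psi=\alpha\phi_0+\sigma w,\qquad \operatorname{curl}v=g-\frac\beta2\alpha^2\big(|\phi_0|^2-1\big),$$

and substitute

$$\phi=\sigma\psi,\qquad a=\beta\sigma^2v,\qquad \epsilon=\mu\sigma^2 .\tag{3.1}$$

For fixed $\sigma\ne0$, the variables $(\alpha,y)$ are global coordinates on the real hyperplane $\{\operatorname{Im}\langle\phi_0,\phi\rangle=0\}$ of $\mathcal A$. A constant phase brings any pair into this hyperplane. Where $\alpha\neq0$, the direction $(i\phi,0)$ is transverse to the hyperplane and annihilated by $dF_{\lambda,k}$. At such points, criticality and local minimality can therefore be tested in the coordinates $(\alpha,y)$.

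Below, a *polynomial* is a finite sum of bounded real-multilinear maps evaluated on the diagonal. A polynomial and its derivatives are bounded on bounded sets.

**Lemma 3.1.** *Under (3.1), we have $F_{\lambda,k}-\lambda^2/4=\sigma^4G$, where*

$$G=\frac c4\alpha^4-\frac\mu2\alpha^2+\frac12\|y\|_Y^2+\sigma R(\sigma,\beta,\mu,\alpha,y)\tag{3.2}$$

*and $R$ is a polynomial. Moreover, $G$ is invariant under $(\sigma,w)\mapsto(-\sigma,-w)$.*

*Proof.* Since $D_0\phi_0=0$, formula (2.3) gives

$$G=\frac12\|D_0w-i\beta\sigma v\psi\|^2+\frac12\|\operatorname{curl}v\|^2+\frac\beta2\int|\psi|^2\operatorname{curl}v+\frac14\int|\psi|^4-\frac\mu2\int|\psi|^2 .$$

This has the stated symmetry, and it is a polynomial because $H^1\subset L^4$. Now set $\sigma=0$. As $\int\operatorname{curl}v=0$ and $\int(|\phi_0|^2-1)^2=I-1$, the second and third terms add up to

$$\frac12\|g\|^2-\frac{\beta^2}8(I-1)\alpha^4.$$

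The other terms give $\frac12\|D_0w\|^2+\frac I4\alpha^4-\frac\mu2\alpha^2$. **QED**

The next lemma shows that no small critical point escapes this rescaling.

**Lemma 3.2.** *There are $\eta\in(0,1]$ and $r_0>0$ with the following property. Let $(\phi,a)$ be a critical point with $0<s\le\eta$ and $|\epsilon|\le\eta$. Choose its phase so that $\sigma:=\langle\phi_0,\phi\rangle\ge0$. Then $0<\sigma^2\le s$, and in (3.1) we have $\alpha=1$ and $|\mu|+\|y\|_Y\le r_0$.*

*Proof.* By (2.1) and (2.5), $\|D_a\phi\|^2\le Cs(|\epsilon|+s)$ and $\|a\phi\|^2\le Cs^3$. Hence

$$s-\sigma^2=\|\phi-\sigma\phi_0\|^2\le C\|D_0\phi\|^2\le Cs(|\epsilon|+s).\tag{3.3}$$

For small $\eta$, this gives $s/2\le\sigma^2\le s$.

Next differentiate (2.3) in the direction $(\phi_0,0)$. Since $D_a\phi_0=-ia\phi_0$ and $\phi_0$ is bounded, (2.5) gives

$$|\epsilon|\sigma=\Big|\operatorname{Re}\langle -ia\phi_0,D_a\phi\rangle+\operatorname{Re}\int(\rho+b)\bar\phi_0\phi\Big|\le Cs^{3/2}.$$

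Thus $|\epsilon|\le Cs$, which bounds $\mu$. By (3.3), $\|D_0w\|=\sigma^{-2}\|D_0\phi\|\le C$. Finally, $\|\operatorname{curl}v\|=k\sigma^{-2}\|b\|\le2C_0\beta$, which bounds $g$. **QED**

### 3.2. The bifurcated pair, its energy and its stability

*Proof of Theorem 1(a).*

**Step 1: the curve.** By (3.2), $(1,y)$ is a critical point of $G$ if and only if

$$(\mu,y)=(c,0)+\sigma\,\big(\partial_\alpha R,\,-\nabla_yR\big)\big|_{\alpha=1}.\tag{3.4}$$

Enlarge $r_0$ so that $r_0\ge1+|c|$ for all $|\beta|\le1/k_*$. Since $R$ is a polynomial, there is $\sigma_0>0$ such that the right side of (3.4) is a contraction of the ball $\{|\mu|+\|y\|_Y\le r_0\}$ whenever $|\sigma|\le\sigma_0$ and $|\beta|\le1/k_*$.

Its unique fixed point is analytic in $(\sigma,\beta)$, by the analytic implicit function theorem, and equals $(c,0)$ at $\sigma=0$. Through (3.1), it defines an analytic curve of critical points. Shrink $\eta$ so that $\eta\le\sigma_0^2$. By Lemma 3.2, every critical point with $0<s\le\eta$ and $|\epsilon|\le\eta$ lies on the part $0<\sigma\le\sigma_0$ of this curve.

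**Step 2: the energy.** By uniqueness and the symmetry in Lemma 3.1, $\mu$ and the critical value of $G$ are even in $\sigma$. They are therefore analytic in $\sigma^2$, and

$$\epsilon=c\sigma^2+O(\sigma^4),\qquad F_{\lambda,k}-\frac{\lambda^2}4=-\frac c4\sigma^4+O(\sigma^6).$$

If $c\ne0$, the first relation makes $\sigma^2=\epsilon/c+O(\epsilon^2)$ an analytic function of $\epsilon$. This defines $(\phi_+,a_+)$ and proves (1.1).

**Step 3: stability.** On the curve, the Hessian of $G$ in $(\alpha,y)$ is $\operatorname{diag}(2c,\mathrm{Id}_Y)+O(\sigma)$. For small $\sigma$, it is coercive if $c>0$ and indefinite if $c<0$. **QED**

### 3.3. Global analysis of the critical points

*Proof of Theorem 1(b) and (c).* Take $k_*=1/\sqrt2$, so that $c\ge1$. On the curve, $d\epsilon/d\sigma=\sigma(2c+O(\sigma))$, uniformly for $\beta\in[0,\sqrt2]$. After shrinking $\sigma_0$ and $\eta$ independently of $k$, the function $\epsilon$ is therefore strictly increasing on $[0,\sigma_0]$.

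Put $\gamma=\eta/2$ and $k_0=\sqrt{2C_0}$, and assume $\epsilon\le\gamma$. We claim that the minimizers in (b) and the critical points in (c) all satisfy

$$s^2\le2\epsilon s.\tag{3.5}$$

A minimizer has $F_{\lambda,k}\le\lambda^2/4$. If $k^2\ge1/2$, then (2.3) and $\int(\rho+b)=s$ give

$$2\epsilon s\ge\|\rho+b\|^2\ge s^2.$$

For a critical point with $k\ge k_0$, (2.5) gives $\|b\|\le s/2\le\|\rho\|/2$, and then

$$\epsilon s\ge\|\rho\|^2-\|\rho\|\,\|b\|\ge\tfrac12\|\rho\|^2\ge\tfrac12s^2.$$

This proves (3.5). So either the pair is $(0,0)$, or $0<s\le2\epsilon\le\eta$. In the second case it lies on the curve, and is therefore $(\phi_+,a_+)$.

A minimizer exists by Lemma 2.1. When $\epsilon>0$, the Hessian at $(0,0)$ is negative in the direction $(\phi_0,0)$, by (2.4), and positive in the directions $(0,a)$. Hence $(0,0)$ is a saddle point, and the minimizer is $(\phi_+,a_+)$. **QED**

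### 3.4. Complements

Nothing in this subsection is used in the proofs of Theorems 1 and 2.

**Remark 3.3.** The pairs on the curve are weak solutions of the Ginzburg–Landau system

$$\nabla_a^*\nabla_a\phi=(\lambda-\rho)\phi,\qquad k^2\operatorname{curl}^*\operatorname{curl}a=J:=\operatorname{Im}(\bar\phi\nabla_a\phi).$$

Criticality in $\mathcal A$ leaves only $\operatorname{div}J=0$ and $\int J=0$ to be checked. The first follows by varying $\phi$ in the directions $if\phi$, with $f$ real, smooth and periodic. For the second, the reflection $(\phi,a)\mapsto(\phi(-x),-a(-x))$ preserves $F_{\lambda,k}$, $\phi_0$ and the ball of Step 1. It therefore fixes each pair on the curve, so $J$ is odd.

**Remark 3.4.** In [Du1], the coefficient $c_k$ is written $I-2K/k^2$. There $K=\langle J_0,(\operatorname{curl}^*\operatorname{curl})^{-1}J_0\rangle$, and $J_0$ is the current of $(\phi_0,0)$. The two expressions agree: $D_0\phi_0=0$ gives $J_0=-\frac12\operatorname{curl}^*|\phi_0|^2$, so $K=(I-1)/4$.

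With one more tool, the classification of critical points extends from large $k$ to the whole type II range.

**Proposition 3.5.** *After decreasing $\gamma$, Theorem 1(c) holds for every $k\ge1/\sqrt2$.*

*Proof.* Let $(\phi,a)$ be a critical point with $\phi\ne0$ and $1/\sqrt2\le k\le k_0$. For $f$ real, smooth and periodic, put $\phi_t=e^{tf}\phi$ and $a_t=a+t(\partial_2f,-\partial_1f)$. Then $(\phi_t,a_t)\in\mathcal A$, $D_{a_t}\phi_t=e^{tf}D_a\phi$ and $\operatorname{curl}a_t=b-t\Delta f$.

Differentiate (2.3) at $t=0$. With $q=b+\rho/(2k^2)-\epsilon$, we obtain, in the sense of distributions,

$$k^2\Delta q=|D_a\phi|^2+\rho(b+\rho-\epsilon)\ge\rho q .$$

Kato's inequality [Ka] states that $\Delta|q|\ge(\operatorname{sgn}q)\Delta q$ whenever $q$ is real and $q,\Delta q\in L^1_{loc}$. It yields $k^2\Delta q_+\ge\rho q_+\ge0$. On the torus, this forces $q_+$ to be constant and $\rho q_+=0$, so $q\le0$. Integrating, we get $0<s\le2k_0^2\epsilon$. If $2k_0^2\gamma\le\eta$, the pair lies on the curve. **QED**

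## 4. Analysis of the minimum $\mathcal E_{k,H}$

Write $\phi=\sqrt\lambda\,u$, $n=|u|^2$ and $B=h(1+b/2\pi)$. Then $\int B=h$ and

$$E=\frac h{4\pi k}\|\nabla_au\|^2+\frac14\|1-n\|^2+\frac12\|B-H\|^2 .\tag{4.1}$$

### 4.1. Lower and upper bounds

Let $\kappa=H_{c2}(k)$, so that $\kappa\ge k$ and $2\kappa^2\ge1$. Replacing $k$ by $\kappa$ in (4.1) and applying (2.2), we get

$$E\ge\int W,\qquad W=\frac{Bn}{2\kappa}+\frac14(1-n)^2+\frac12(B-H)^2 .$$

The square in $W$ can be completed in two ways:

$$W=\frac14+\frac{H-\kappa}{2\kappa}\,n+\frac12\Big(B-H+\frac n{2\kappa}\Big)^2+\frac{2\kappa^2-1}{8\kappa^2}\,n^2,\tag{4.2}$$

$$W=\frac{H^2}2+\Big(\frac1{2\kappa}-H\Big)B+\frac14\Big(1-n-\frac B\kappa\Big)^2+\frac{2\kappa^2-1}{4\kappa^2}\,B^2.\tag{4.3}$$

For upper bounds we use $u_r=\phi_0/\max(|\phi_0|,r)$, with $0<r\le1/2$. We have $|u_r|\le1$ and $|\nabla_0u_r|\le C/\max(|\phi_0|,r)$. Since the zeros of $\phi_0$ are simple, $|\phi_0|$ is at least a constant times the distance to them. Therefore

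$$\|\nabla_0u_r\|^2\le C\ln(1/r),\qquad\big\|1-|u_r|^2\big\|\le Cr.\tag{4.4}$$

Insert $(u_r,0)$ in (4.1), and let first $h\to0$, then $r\to0$. Together with the normal state, this gives

$$\mathcal E_{k,H}\le\min(1/4,\,H^2/2).\tag{4.5}$$

### 4.2. The phase diagram: the normal state

*Proof of Theorem 2(a).* If $H\ge\kappa$, then $E\ge1/4$ by (4.2). If $H>\kappa$, equality forces $n=0$. Then (4.1) forces $B=H$, that is, $h=H$ and $a=0$. The pure state is not a minimizer either, because $H^2/2>1/4$.

If $H<\kappa$, then $H<1/\sqrt2$ or $H<k$. In the first case, $\mathcal E_{k,H}<1/4$ by (4.5). In the second, take $h=H$. Then $\epsilon>0$, and (2.4) gives $\mathcal E_{k,H}<1/4$. **QED**

### 4.3. The phase diagram: the pure state

*Proof of Theorem 2(b) and (c).* By (4.1),

$$\frac{E-H^2/2}h=\frac{\|\nabla_au\|^2}{4\pi k}+\frac{\|1-n\|^2}{4h}+\frac h2\Big\|1+\frac b{2\pi}\Big\|^2-H .$$

Take the infimum over $h$, then over $(u,a)$. By (1.2),

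$$\inf\frac{E-H^2/2}h=H_{c1}(k)-H.\tag{4.6}$$

With (4.5), this proves (b).

Comparing (4.6) with the integral of (4.3) gives $H_{c1}\ge1/(2\kappa)$. At $H=H_{c1}$ we have $H_{c1}^2/2=\mathcal E_{k,H}\le1/4$, so $H_{c1}\le1/\sqrt2$. The two bounds coincide when $k\le1/\sqrt2$. When $k>1/\sqrt2$, we have $H_{c1}<\kappa$, and (a) makes the upper bound strict.

For $k\le k'$, formula (1.2) shows that

$$\frac k{k'}H_{c1}(k)\le H_{c1}(k')\le H_{c1}(k).$$

This gives continuity and both monotonicity statements. Finally, inserting $(u_{1/k},0)$ in (1.2) and using (4.4) gives $H_{c1}(k)=O(k^{-1}\ln k)$. **QED**

### 4.4. The phase diagram: the mixed state

*Proof of Theorem 2(d).* By (a), (b) and (4.5), $\mathcal E_{k,H}<\min(1/4,H^2/2)$. Since $E\ge\frac12(h-H)^2$, along a minimizing sequence $h$ eventually stays in a compact subinterval of $(0,2H)$. Lemma 2.1 provides a minimizer. Every minimizer is mixed, because $\phi=0$ implies $E\ge1/4$. **QED**

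*Proof of Theorem 2(e).* Here $\kappa=k$, and constants may depend on $k$. For small $\delta$, part (d) applies. Let $(h,\phi,a)$ be any minimizer.

**Step 1: the minimizer is bifurcated.** Since $E\le1/4$, formula (4.2) gives

$$\frac12\Big\|B-H+\frac n{2k}\Big\|^2+\frac{2k^2-1}{8k^2}\|n\|^2\le\frac\delta{2k}\|n\| .$$

Hence $\|n\|=O(\delta)$, and then $|h-H|\le\|B-H\|=O(\delta)$. So $\omega:=k-h$ and $\epsilon$ are $O(\delta)$. The pair $(\phi,a)$ is a nonzero minimizer of $F_{\lambda,k}$. By Theorem 1(b), $\omega>0$ and $(\phi,a)=(\phi_+,a_+)$.

**Step 2: the internal field.** Put $p=I(2k^2-1)>0$, so that $2k^2c_k=1+p$. Since $\epsilon/\lambda=\omega/k$, formula (1.1) shows that along the branch

$$E=\frac14+f(\omega)+\frac12(\omega-\delta)^2,\qquad f(\omega)=-\frac{\omega^2}{2(1+p)}+O(\omega^3),$$

where $f$ is analytic at $0$ and independent of $\delta$. At the minimizer, the derivative in $\omega$ vanishes:

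$$\delta=\omega+f'(\omega)=\frac p{1+p}\,\omega+O(\omega^2).$$

This equation has a unique small solution $\omega=(1+p)\delta/p+O(\delta^2)$, which is analytic in $\delta$. The minimizer is therefore unique, $h=H-\delta/p+O(\delta^2)$, and

$$\mathcal E_{k,H}=\frac14-\frac{(1+p)\delta^2}{2p^2}+\frac{\delta^2}{2p^2}+O(\delta^3)=\frac14-\frac{\delta^2}{2p}+O(\delta^3).$$

**QED**

## 5. Conclusion and references

Abrikosov [Ab] found the branch by a formal expansion. The orders of magnitude of $\phi$, $a$ and $\epsilon$ in (3.1) are his, as is the leading term of the induced field, which we subtract in defining $g$. Rigorous bifurcation arguments go back to Odeh [Od] and to Barany, Golubitsky and Turski [BGT].

The phase diagram and the global minimality of the branch are due to Dutour [Du1]; see also [Du2] and the shorter account in [Du3]. From these works we keep the use of Bogomol'nyi's formula (2.2) [Bo], the expression (1.2), the trial state (2.4) and the last minimization in $\omega$. A one-variable quartic appears in [Du1, §4.2] as a guiding analogy, which Lemma 3.1 turns into an identity. We have not revisited the other topics of the thesis: the derivation of the periodic model, smoothness, the dependence on the lattice and the explicit minimizers at $k=1/\sqrt2$.

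The simplest proofs of the local bifurcation known to us are those of Tzaneteas and Sigal [TS] and of Chen, Smyrnelis and Sigal [CSS]. The parity argument of Remark 3.3 is found in [CSS]. Taking the amplitude as the parameter is the device of Crandall and Rabinowitz [CR], and a similar scaling appears in the work of Nagy and Oliveira [NO]. The bound $q\le0$ in Proposition 3.5 is a variant of the pointwise bounds of Taubes [Ta], Nagy [Na] and [NO]; the last two use them to exclude nontrivial solutions below the threshold.

The simplifications made here are the following.

| Step | Earlier proofs | Present proof |
|---|---|---|
| Local branch | Lyapunov–Schmidt reduction of the equations, then analysis of the scalar equation [Du1, TS, CSS] | One contraction, (3.4), with Lemma 3.2 |
| Value of $c_k$ and energy | Separate perturbation expansions [Du1, TS]; in [Du1], also the Kazdan–Warner equation | Read from (3.2) |
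| Stability | Term-by-term estimate of the second variation [Du1] | Read from (3.2) |
| From local to global | Elliptic regularity and the maximum principle [Du1, Na, NO] | Lemma 2.2 and (3.5) |
| Phase boundaries | Monotonicity theorems starting from the triple point [Du1, Du3] | The identities (4.2) and (4.3) |
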